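\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\good}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Average-Case Distance Oracle\\for Weighted Unit-Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact distance queries in the weighted unit-disk graph with connectivity radius $r$ on $n$ random points of the unit square. The main theorem of Karczmarz, Pawlewicz and Sankowski [SoCG '21] states that, for $r=\Omega(\sqrt{\log(n)/n})$, a query takes $O(1/r^2+t(n))$ expected time, where $t(n)$ is the overhead of reporting the points in a rectangle. Their proof rests on a contour argument from oriented percolation and on the shortest path algorithm of Wang and Xue. The latter leaves an extra squared logarithm in the bound they derive.

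We give a short proof that uses neither tool and yields the bound as stated, with no logarithmic factor. Percolation is replaced by one explicit path, through the points nearest to a segment. The Wang--Xue algorithm is replaced by an $A^*$ search with buckets. The same ideas improve the bounds of Karczmarz et al.\ in dimensions $d\ge3$.
\end{abstract}

\section{Introduction}

A \emph{distance oracle} preprocesses a graph so that the distance between two query vertices can be found faster than by searching the whole graph. Exact oracles with near-linear space and sublinear query time are known only for special graph classes. For geometric graphs one often relies on the $A^*$ search~\cite{HNR} instead, which steers Dijkstra's algorithm with a lower bound on the remaining distance. Its advantage is best measured on random inputs.

\subsection{Shortest paths in weighted unit-disk graphs}

In a \emph{weighted unit-disk graph}, two points are joined if their Euclidean distance is at most $r$, and this distance is the length of the edge. Wang and Xue~\cite{WX} solve the single-source problem on any $n$ points of the plane in $O(n\log^2n)$ time, by a reduction to additively weighted nearest-neighbor searching under insertions. Brewer and Wang~\cite{BW} save a further factor of $\log\log n$.

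For uniformly random points, Sedgewick and Vitter~\cite{SV} gave an $O(n)$ bound on the expected time of $A^*$. Karczmarz, Pawlewicz and Sankowski~\cite{KPS} obtained sublinear time by running the Wang--Xue algorithm inside growing rectangles around the segment between the query vertices. To show that a thin rectangle usually suffices, they follow~\cite{SV} in building a grid of boxes called a channel. They then bound the probability that empty boxes block the channel by counting contours. We know of no later proof of their theorem.

\subsection{Our results}

We give a new proof of the following statement, which is Theorem~1 of~\cite{KPS}. As in that paper, the constant in the lower bound on $r$ is taken to be sufficiently large.

\begin{theorem}\label{t:main}
Let $G$ be the weighted unit-disk graph with radius $r\in(0,1)$, $r=\Omega(\sqrt{\log(n)/n})$, on a set $P$ of $n$ independent uniform points of $[0,1]^2$. Suppose that a data structure $\mathcal D$, built on $P$ in $O(p(n))$ time, reports the $k$ points in a query rectangle of any orientation in $O(k+t(n))$ time. Then $G$ has an exact distance oracle with preprocessing time $O(p(n))$ and expected query time $O(1/r^2+t(n))$.
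\end{theorem}

For example, Chan's partition trees~\cite{Chan} give $p(n)=n\log n$ and $t(n)=\sqrt n$. For query vertices at Euclidean distance $w$, the bound derived in~\cite[Theorem~11(a)]{KPS} has $(w/r)^2\log^2(1+w/r)$ in place of $1/r^2$. We obtain $(w/r)^2$, and hence the theorem as stated.

The main simplification is in finding a short path. A channel has boxes of a prescribed height, so some are empty and the path must be routed around them. We prescribe no height. At intervals of about $r/2$ along the segment, we take the point that is nearest in the perpendicular direction. The excess length of this path is bounded by a sum of squared offsets, and each offset has an exponential tail. The triangle inequality for moments then suffices, and the offsets need not be independent. This alone recovers the planar bound derived in~\cite{KPS}; see Remark~\ref{r:wx}.

To dispense with the Wang--Xue algorithm and its logarithms, we run $A^*$ with a slightly weakened heuristic. Then any two consecutive edges of a shortest path cost more than one unit, so an array of buckets can serve as the priority queue. Steep edges are expensive, and we generate them only where the search is slow to finish. The same explicit path shows that this is rare.

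Several ingredients are borrowed. The growing rectangles come from~\cite{KPS}. D\'iaz, Mitsche, Perarnau and P\'erez-Gim\'enez~\cite{DMPP} bound hop distances in a related way, by choosing extreme points in a thin strip and summing exponential variables. Wang and Xue~\cite{WX} also use the fact that two consecutive edges of a shortest path have total length above $r$. Weighting the heuristic goes back to Pohl~\cite{Pohl}, buckets to Dial~\cite{Dial} and to Meyer and Sanders~\cite{MS}, and postponing expensive edges to Spira~\cite{Spira}. We treat the boundary of the square by the standard method of reflection.

\section{Preliminaries}

We write $|uv|$ for Euclidean distance and $\dist_G(u,v)$ for distance in $G$. Following~\cite{KPS}, we assume $nr^2\ge\beta\log n$ for a large constant $\beta$. We use the real RAM with square roots and the floor function.

A query names two vertices $s,t$, chosen independently of the positions of the other points. We condition on the positions of $s$ and $t$, which may be arbitrary. Probabilities refer to the remaining $n-2$ points. The oracle is correct on every input, and only its running time is random.

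\begin{fact}\label{f:count}
The number $N$ of vertices in a fixed region of area at most $\mu/n$ satisfies $N\le2\mu+R$, where $R\ge0$ and $\EX[e^R]=O(1)$.
\end{fact}
\begin{proof}
We have $\EX[e^N]\le e^2(1+(e-1)\mu/n)^n\le e^{2+2\mu}$. Take $R=\max(0,N-2\mu)$.
\end{proof}

\section{The distance oracle}

\subsection{Preprocessing}

We store $P$ and build $\mathcal D$. Nothing else is precomputed.

\subsection{Query algorithm}\label{s:query}

Let $w=|st|$. If $w\le r$ we return $w$, so assume $w>r$. Choose orthonormal coordinates $(x,y)$ with $s=(0,0)$ and $t=(w,0)$, and put
\[
\lambda=nr^2,\qquad X=x/r,\qquad Y=\lambda y/r.
\]
From now on, points and regions are specified in the \emph{rescaled} coordinates $(X,Y)$. A region of rescaled area $\mu$ has true area $\mu/n$. The length $|uv|$ keeps its original meaning.

Define the \emph{cost} of going from $u$ to $v$, and the \emph{key} of a vertex $v$, by
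\[
c(u,v)=\frac{\lambda^2}{r}|uv|-(\lambda^2-1)\bigl(X(v)-X(u)\bigr),
\qquad
f(v)=\frac{\lambda^2}{r}\dist_G(s,v)-(\lambda^2-1)X(v).
\]
The $X$-terms telescope along a path. Hence $f(v)$ is the least cost of an $s\to v$ path, and $f(t)$ determines $\dist_G(s,t)$. Using $\lambda^2-1$ rather than $\lambda^2$ is what gives item~(i) below.

\begin{observation}\label{o:cost}
Let $u\ne v$, let $v-u=(a,b)$ in rescaled coordinates, and let $\rho=|uv|/r$. Then
\[
\text{(i) } c(u,v)\ge\rho,\qquad
\text{(ii) } c(u,v)\ge\frac{b^2}{2\rho},\qquad
\text{(iii) } c(u,v)\le a+\frac{b^2}{2a}\ \text{ if } a>0.
\]
\end{observation}
\begin{proof}
We have $\rho^2=a^2+b^2/\lambda^2$, so $|a|\le\rho$. The three claims follow, in order, from
\[
c=\rho+(\lambda^2-1)(\rho-a),\qquad
c\ge\lambda^2(\rho-|a|)=\frac{b^2}{\rho+|a|},\qquad
c=a+\frac{b^2}{\rho+a}.\qedhere
\]
\end{proof}

Since $f(v)\ge c(s,v)$, items (i) and (ii) place every vertex with $f(v)<L$ in the rectangle
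\[
B(L)=[-L,L]\times[-2L,2L].
\]
The \emph{round} with integer parameter $L$ asks $\mathcal D$ for the vertices in $B(L)$ and finds all vertices with keys below $L$, together with their keys. It is described in Section~\ref{s:round}. The query algorithm runs the rounds $L_i=2^i\lceil w/r\rceil$ for $i=0,1,\dots$ until $f(t)$ is found. If it reaches $L_i>n$, it replaces that round by Dijkstra's algorithm on all of $G$, which takes $O(n^2)=O(L_i^2)$ time, and stops.

In Section~\ref{s:paths} we define an event $\good$, saying that $P$ has no large holes, which fails with probability $O(n^{-3})$. For a random variable $Z\ge0$ and $q\ge1$ write
\[
\|Z\|_q=\bigl(\EX[Z^q\ind_{\good}]\bigr)^{1/q}.
\]
This quantity obeys the triangle inequality. Let $T(L)$ be the time that round $L$ would take on $P$, whether or not it is reached. We prove the next two lemmas in Sections~\ref{s:paths} and~\ref{s:windows}, respectively.

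\begin{lemma}\label{l:key}
For every constant $q\ge1$, $\|f(t)\|_q=O(w/r)$.
\end{lemma}

\begin{lemma}\label{l:time}
$\|T(L)\|_2=O(L^2+t(n))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $i\ge1$, round $L_i$ is reached only if $f(t)\ge L_{i-1}$. By Markov's inequality and Lemma~\ref{l:key} with $q=6$, the probability that $\good$ holds and round $L_i$ is reached is $O(64^{-i})$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:time}, the inputs in $\good$ contribute at most
\[
\sum_{i\ge0}O(8^{-i})\,\|T(L_i)\|_2
=\sum_{i\ge0}O\Bigl(8^{-i}\bigl(4^i(w/r)^2+t(n)\bigr)\Bigr)
=O\bigl((w/r)^2+t(n)\bigr)
\]
to the expected query time. On any input there are $O(\log n)$ rounds, and each takes $O(n^2\log n+t(n))$ time by~\eqref{e:time} below. So the inputs outside $\good$ contribute $O(1+t(n))$. Finally, $w\le\sqrt2$.
\end{proof}

\begin{remark}\label{r:wx}
Sections~\ref{s:round} and~\ref{s:windows} can be skipped if one wants only the bound derived in~\cite{KPS}. In round $L$, run the $O(N\log^2N)$-time algorithm of~\cite{WX} on the $N$ vertices in $B(L)$, and keep the keys below $L$. Fact~\ref{f:count} gives $\|T(L)\|_2=O(L^2\log^2L+t(n))$, and the sum above becomes $O((w/r)^2\log^2(1+w/r)+t(n))$.
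\end{remark}

\subsection{A single round}\label{s:round}

In this subsection only the vertices in $B(L)$ are considered. We generate edges in batches.

\begin{definition}[Window]
Let $h\in\{2,4,8,\dots\}$ with $h\le\min(2\lambda,8L)$. A \emph{window of level $h$} is a rectangle
$W=[j-1,j+1)\times[(k-1)h,(k+1)h)$, with $j,k\in\mathbb Z$, that meets $B(L)$. The number of vertices in it is $N_W$.
\end{definition}

Level $h$ consists of $O(L/h)$ rows of $O(L)$ windows each, so there are $O(L^2)$ windows in total.

\begin{observation}\label{o:window}
For every edge $uv$, some window contains both $u$ and $v$ and has a level $h$ such that $h=2$ or $c(u,v)>h^2/8$.
\end{observation}
\begin{proof}
Let $v-u=(a,b)$, so that $|a|\le1$ and $|b|\le\min(\lambda,4L)$. Take the least level $h\ge|b|$. Some window of this level contains $u$ and $v$. If $h>2$, then $|b|>h/2$, and Observation~\ref{o:cost}(ii) applies with $\rho\le1$.
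\end{proof}

Each vertex has a label $\ell(v)$, initially $0$ for $s$ and $\infty$ otherwise. To \emph{relax} a directed edge $uv$ is to set $\ell(v)\gets\min(\ell(v),\ell(u)+c(u,v))$. Thus $\ell\ge f$ at all times. \emph{Bucket} $\tau$ holds the vertices with $\lfloor\ell(v)\rfloor=\tau$. At the start, no vertex is \emph{settled}, all adjacency lists are empty, and the windows of level~$2$ have \emph{deadline}~$0$. For $\tau=0,1,\dots,L-1$, \emph{phase} $\tau$ does the following.
\begin{enumerate}
\item \emph{Open} every window that has deadline $\tau$ and contains an unsettled vertex. That is, test all ordered pairs of its vertices, add the edges found to the adjacency lists, and relax them.
\item Do twice: relax all listed edges leaving the vertices currently in bucket $\tau$.
\item Settle the vertices in bucket $\tau$. Every window of level $h\ge4$ that now has a settled vertex for the first time gets the deadline $\tau+h^2/8$.
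\end{enumerate}

\begin{lemma}\label{l:correct}
After phase $\tau$, the settled vertices are exactly those with $f(v)<\tau+1$. Their labels equal their keys, and all listed edges leaving them have been relaxed with these labels.
\end{lemma}
\begin{proof}
We use induction on $\tau$. Let $\lfloor f(v)\rfloor=\tau$, and take a cheapest $s\to v$ path with the fewest edges. Keys increase along it, so it lies in $B(L)$. Any two consecutive edges have total length above $r$, since otherwise one edge could replace them. By Observation~\ref{o:cost}(i), their total cost is above $1$. Hence the first vertex $z$ of the path with $f(z)\ge\tau$ is $v$ or its predecessor.

We claim that $\ell(z)=f(z)$ after step~1. This is clear if $z=s$. Otherwise the predecessor $u$ of $z$ was settled in phase $\lfloor f(u)\rfloor<\tau$. Consider the window that Observation~\ref{o:window} gives for $uz$. Its deadline is $0$ or an integer not exceeding $f(u)+h^2/8<f(z)$, so it is at most $\tau$. At the deadline $z$ was unsettled, so the window was opened. Thus $uz$ has been relaxed with $\ell(u)=f(u)$, either just now or by the induction hypothesis. This proves the claim.

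If $v\ne z$, then $c(z,v)<1$. So $zv$ lies in a window of level $2$ and has been listed since phase~$0$. In either case $\ell(v)=f(v)$ after the first pass of step~2. Bucket $\tau$ now holds exactly the vertices with $\lfloor f\rfloor=\tau$, and the second pass relaxes their edges with the correct labels.
\end{proof}

Buckets and deadlines are kept in arrays of $L$ doubly linked lists, and values beyond $L-1$ are ignored. A window of level $2h$ is the union of two halves of level $h$, and each window is a half of at most two others. So the events ``first vertex settled'' and ``last vertex settled'' can be passed up the levels in constant time per vertex and per window. Step~2 scans a vertex in one phase only, and every vertex lies in an open window of level $2$. Therefore
\begin{equation}\label{e:time}
T(L)=O\Bigl(t(n)+L^2+\sum_{W\text{ open}}N_W^2\Bigr).
\end{equation}
A vertex lies in four windows of each level, so the sum is always $O(n^2\log n)$.

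\section{Paths along a segment}\label{s:paths}

For the analysis only, we remove the boundary by reflection. Tile the plane with mirror images of the original square, and let $\varphi$ fold the plane back onto that square. Let $G^*$ be the weighted unit-disk graph on $P^*=\varphi^{-1}(P)$. Folding fixes $P$ and does not increase Euclidean distances, so $G^*$ and $G$ have the same distances between points of $P$. We may thus extend $f$ to $P^*$ as the least cost of a path from $s$ in $G^*$.

\begin{definition}[Gap]
The \emph{gap} $g(p)$ at a point $p$ of the plane is the least $y\ge0$ for which the rectangle $p+[-\frac1{12},\frac1{12}]\times[-y,y]$ contains a point of $P^*$, or $\infty$ if there is none. Let $\pi(p)$ be such a point, with $\pi(p)=p$ for $p\in P^*$. Let $\good$ be the event that $g(p)\le\lambda/6$ for all $p$.
\end{definition}

\begin{lemma}\label{l:gap}
The event $\good$ fails with probability $O(n^{-3})$. For every square $Q=[X_0,X_0+1]\times[Y_0,Y_0+1]$ and every constant $q\ge1$, we have $\|\sup_Qg\|_q=O(1)$.
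\end{lemma}
\begin{proof}
Let $1\le y\le\lambda/6$. If $\sup_Qg>y$, then $P^*$ misses one of $O(1)$ fixed rectangles
\[
\Bigl[\tfrac j{12},\tfrac{j+1}{12}\Bigr]\times\Bigl[Y_0+\tfrac{1-y}2,\;Y_0+\tfrac{1+y}2\Bigr],\qquad j\in\mathbb Z.
\]
Such a rectangle has true area $y/(12n)$ and true diameter below $1$. It meets at most four tiles, so its image under $\varphi$ has true area at least $y/(48n)$. Hence
\[
\Pr\Bigl[\sup_Qg>y\Bigr]=O\Bigl(\bigl(1-\tfrac y{48n}\bigr)^{n-2}\Bigr)=O(e^{-y/96}).
\]
On $\good$ no gap exceeds $\lambda/6$, so this gives the moment bound. The function $g$ is periodic, and a period of $2\times2$ tiles is covered by $O(n)$ squares $Q$. So $\good$ fails with probability $O(ne^{-\lambda/576})$, which is $O(n^{-3})$ for large $\beta$.
\end{proof}

\begin{lemma}\label{l:path}
Assume $\good$. Let $p'-p=(a,b)$ with $a\ge1$ and $|b|\le\lambda a/2$. Let $p=p_0,p_1,\dots,p_m=p'$ divide the segment $pp'$ into $m=\lceil2a\rceil$ equal parts. Then
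\[
f(\pi(p'))\le f(\pi(p))+\frac{5b^2}{a}+\sum_{j=0}^m\bigl(1+18g(p_j)^2\bigr).
\]
\end{lemma}
\begin{proof}
Let $(a_j,b_j)=\pi(p_j)-\pi(p_{j-1})$. Since $\frac13\le\frac am\le\frac12$, we have
\[
\tfrac16\le a_j\le\tfrac23,\qquad |b_j|\le|b|/m+g(p_{j-1})+g(p_j)\le\tfrac23\lambda.
\]
Thus $a_j^2+b_j^2/\lambda^2<1$, and $\pi(p_0),\dots,\pi(p_m)$ is a path in $G^*$. By Observation~\ref{o:cost}(iii), its $j$-th edge costs at most
\[
1+3b_j^2\le1+9\bigl(b^2/m^2+g(p_{j-1})^2+g(p_j)^2\bigr).
\]
Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
Apply Lemma~\ref{l:path} with $p=s$ and $p'=t$, so that $a=w/r$ and $b=0$. On $\good$, it bounds $f(t)$ by a sum of $O(w/r)$ terms. By Lemma~\ref{l:gap}, each term has $\|\cdot\|_q=O(1)$.
\end{proof}

\section{Counting open windows}\label{s:windows}

It remains to prove Lemma~\ref{l:time}. The idea is that keys can rise only slowly from left to right along a row, whereas an open window of level $h$ forces them to fall by about $h^2$.

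\begin{lemma}\label{l:row}
The number $K$ of open windows in a fixed row of level $h$ satisfies $\|h^2K\|_2=O(L\sqrt h)$.
\end{lemma}
\begin{proof}
Assume $\good$. Let $o_j=(j,kh)$ for $j\in\mathbb Z$, where the windows $W_j$ of the row have centers $o_j$ for $O(L)$ consecutive values of $j$. Put
\[
F=\min(f,L),\qquad F_j=F(\pi(o_j)),\qquad M=200.
\]
Let $\zeta_j$ be the supremum of $g$ on $o_j+[-M,M]\times[-h,h]$, and let $\xi_j=(4M+1)(1+18\zeta_j^2)$. This rectangle is a union of $O(h)$ unit squares. Lemma~\ref{l:gap} therefore gives $\EX[\zeta_j^4\ind_\good]=O(h)$, and so $\|\xi_j\|_2=O(\sqrt h)$.

Lemma~\ref{l:path} remains true with $F$ in place of $f$, as the terms it adds are nonnegative. We apply it from $o_{j-M}$ to $o_{j+M}$, from $o_{j-M}$ to any vertex $v\in W_j$, and from any vertex $u\in W_j$ to $o_{j+M}$. In each case $M-1\le a\le2M$ and $|b|\le h\le2\lambda$, so its hypotheses hold. We get
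\begin{align}
F_{j+M}&\le F_{j-M}+\xi_j,\label{e:1}\\
F(v)&\le F_{j-M}+h^2/32+\xi_j,\label{e:2}\\
F_{j+M}&\le F(u)+h^2/32+\xi_j.\label{e:3}
\end{align}

If $W_j$ is open, it has vertices $u,v$ with $F(v)-F(u)\ge h^2/8-1$. For $h=2$, take $u=v$. For $h\ge4$, let $u$ be its first settled vertex, and let $v$ be unsettled at the deadline $\tau=\lfloor f(u)\rfloor+h^2/8<L$. Then $F(v)\ge\tau$ by Lemma~\ref{l:correct}.

Using \eqref{e:2} and \eqref{e:3} if $W_j$ is open, and \eqref{e:1} if it is not, we obtain
\[
\frac{h^2}{16}\,\ind[W_j\text{ is open}]\le F_{j-M}-F_{j+M}+2\xi_j+1.
\]
Now sum over the row. Since $0\le F\le L$, the differences telescope to at most $2ML$. Hence $h^2K/16\le2ML+\sum_j(2\xi_j+1)$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:time}]
By Fact~\ref{f:count}, a window $W$ of level $h$ has $N_W\le8h+R_W$ with $\|R_W^2\|_2=O(1)$. Thus $N_W^2\le128h^2+2R_W^2$. There are $O(L^2)$ windows in all, and $O(L/h)$ rows of level $h$. By Lemma~\ref{l:row},
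\[
\Bigl\|\sum_{W\text{ open}}N_W^2\Bigr\|_2\le O(L^2)+\sum_{h=2,4,8,\dots}O(L/h)\cdot O(L\sqrt h)=O(L^2).
\]
The lemma follows from~\eqref{e:time}.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Higher dimensions}

For $d\ge3$, Karczmarz et al.~\cite[Theorem~14]{KPS} give expected query time $O(\min\{(w/r)^{2d-1},nw^d\}+n^{1/d})$. Our argument lowers the first exponent, and it needs no windows to do so.

\begin{theorem}
Let $d\ge3$ be a constant, let $P$ be uniform in $[0,1]^d$, and let $r\in(0,1)$ satisfy $nr^d\ge\beta\log n$ for a large constant $\beta=\beta(d)$. After $O(n)$ preprocessing, a query with $w>r$ can be answered exactly in expected time
\[
O\bigl(\min\{(w/r)^{(3d-1)/2},\,nw^d\}+n^{1/d}\bigr).
\]
\end{theorem}
\begin{proof}
Let $Y$ range over $\mathbb R^{d-1}$ and put $\lambda=(nr^d)^{1/(d-1)}$, so that rescaling again multiplies volumes by $n$. Put $B(L)=[-L,L]\times[-2L,2L]^{d-1}$. In the definition of the gap and in Lemma~\ref{l:gap}, use balls in place of the $Y$-intervals of the rectangles, and unit cubes in place of squares. Folding now loses a factor of at most $2^d$, and the tail bound becomes $O(e^{-\Omega(y^{d-1})})$ for $\sqrt d\le y\le\lambda/6$. So $\good$ fails with probability $O(n^{-d-1})$. Observation~\ref{o:cost} and Lemmas~\ref{l:path} and~\ref{l:key} hold unchanged, with $|b|$ the Euclidean norm.

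As in~\cite[Section~3.3]{KPS}, we store $P$ in a grid of true side $\Theta(n^{-1/d})$ and report $B(L)$ by a flood fill from the cell of $s$. The visited cells lie within true distance $O(n^{-1/d})$ of $B(L)$. Comparing volumes, their number is
\[
O\bigl(n\cdot Lr\cdot(Lr/\lambda+n^{-1/d})^{d-1}\bigr)=O(L^d+Lrn^{1/d}).
\]
By Fact~\ref{f:count}, the same bound holds for $\|\cdot\|_2$ of the number of points in them.

Only edges of cost below $L$ matter in round $L$. By Observation~\ref{o:cost}(ii), they have $|a|\le1$ and $|b|\le H:=\min(\lambda,\sqrt{2L})$. Cover $B(L)$ by a grid of $O(L^d/H^{d-1})$ boxes of size $1\times H\times\dots\times H$, and list at the outset all edges between equal or touching boxes. Then run the phases without step~1 and without deadlines. The proof of Lemma~\ref{l:correct} applies, since every edge it needs is already listed. By Fact~\ref{f:count}, the number of pairs tested per box has $\|\cdot\|_2=O(H^{2d-2})$. Hence
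\[
\|T(L)\|_2=O(L^dH^{d-1}+Lrn^{1/d})=O\bigl(\min\{L^{(3d-1)/2},\,n(Lr)^d\}+Lrn^{1/d}\bigr).
\]
Sum over the rounds as in Section~\ref{s:query}, now with $q=4d$. The weight of round $L_i$ is $O(4^{-di})$, so the sum is at most a constant times the bound for $L_0$. Outside $\good$ a query takes $O(n^d\log n)$ time, which contributes $O(1)$ to the expectation.
\end{proof}

\end{document}
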